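\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Perturbative Solution of the Helfrich Boundary Value Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Eichmann's theorem that arbitrary smooth Dirichlet data are attained by a branched Helfrich immersion. The solution is a small normal graph over a branched cover with many branch points. It is found by the contraction principle, using only linear elliptic theory. The resulting surface is connected and has no branch points on its boundary.
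\end{abstract}

\section{Introduction}
\label{sec:1}

In the model of Canham \cite{Canham} and Helfrich \cite{Helfrich}, a membrane is an oriented immersed surface $f:\Sigma\to\R^3$ with energy
\[
 W_{H_0,\lambda}(f)=\int_\Sigma \big((\bar H-H_0)^2+\lambda\big)\,d\mu_f .
\]
Here $\bar H=\Delta_f f\cdot\nu$ is the sum of the principal curvatures with respect to the unit normal $\nu$, and $H_0,\lambda$ are constants. Writing $K$ for the Gauss curvature, the Helfrich equation takes the form
\begin{equation}
\label{eq:helfrich}
 \cH_{a,b}(f):=2\Delta_f\bar H+\bar H^3-4\bar HK+aK+b\bar H=0 .
\end{equation}
The first variation of $W_{H_0,\lambda}$ gives $a=4H_0$ and $b=-H_0^2-\lambda$. In \cite[Eq.~(1.2)]{Eichmann} the equation is stated with $a=-2H_0$ and the same $b$. We allow all $a,b\in\R$, so both versions are covered.

The Dirichlet problem for the Willmore equation ($a=b=0$) was solved by Sch\"atzle \cite{Schaetzle} in a class of branched immersions into $\R^3\cup\{\infty\}$, building on Simon's work \cite{Simon}. Eichmann \cite{Eichmann} solved it for the Helfrich equation with $\lambda>0$. His proof passes to a varifold limit of a minimising sequence. It then needs Simon's graphical decomposition, Allard's theorem, a lower semicontinuity argument and the reconstruction of an immersion from the limit. We know of no other proof for general data. Related minimisation problems have been treated with weak conformal immersions, for discs with clamped boundary in \cite{DPR} and for Helfrich spheres in \cite{MondinoScharrer}. For the Willmore equation there are also existence results for small graphical data by perturbation, see e.g.\ \cite{Gulyak}, and below an energy threshold by a flow \cite{BlattSchlierf}.

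The data of the problem are a nonempty, smooth, compact, oriented, embedded one-dimensional manifold $\Gamma\subset\R^3$ without boundary, and a smooth unit normal field ${\bf n}$ along $\Gamma$. With ${\bf co}_f$ the inner conormal, the boundary conditions read
\begin{equation}
\label{eq:bc}
 f|_{\partial\Sigma}:\partial\Sigma\to\Gamma\ \text{ is a diffeomorphism},\qquad
 {\bf co}_f={\bf n}\circ f\ \text{ on }\partial\Sigma .
\end{equation}
We prove the following statement, which contains \cite[Theorem 1.1]{Eichmann}.

\begin{theorem}
\label{thm:main}
For all $a,b\in\R$ and all $\Gamma,{\bf n}$ as above there are a compact connected oriented surface $\Sigma$, a finite set $P\subset\Sigma\setminus\partial\Sigma$ and a continuous map $f:\Sigma\to\R^3$ with these properties.
\begin{enumerate}
\item[(i)] On $\Sigma\setminus P$ the map $f$ is an immersion, smooth up to the boundary, and solves \eqref{eq:helfrich}. Its area and the $L^2$-norm of its second fundamental form are finite.
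\item[(ii)] $f$ satisfies \eqref{eq:bc}, and $f|_{\partial\Sigma}$ preserves orientation.
\item[(iii)] Every $p\in P$ is a branch point of multiplicity $m\in\{2,3\}$. That is, there are a complex coordinate $z$ centred at $p$ and an injective $\R$-linear map $T:\C\to\R^3$ such that $df=(T+o(1))\circ d(z^m)$ as $z\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
As in \cite[Theorem 1.1]{Eichmann}, the equation is asserted only outside the branch points, and neither the topology nor the number of branch points is prescribed. (See \cite{Martino} for the difference between this notion of solution and criticality across the branch points.) The method of \cite{Eichmann} also exhibits the solution as the limit of a minimising sequence. This is not part of that theorem, and our method does not give it. On the other hand, we need no sign condition on $\lambda$ and we exclude branch points on the boundary.
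\end{remark}

The idea of the proof is that an elastic plate pinned at a fine net of points is very stiff. We start from an arbitrary branched surface with the correct boundary data. In Section \ref{sec:2} we cover it by a surface whose branch points form a net of mesh comparable to a small number $h$, and we magnify by $1/h$. The magnified surface solves the correspondingly scaled equation up to an error of order $h^2$ in $L^2$. In Section \ref{sec:3} we show that the plate operator, pinned at the branch points, has an inverse bounded independently of $h$. In Section \ref{sec:4} the contraction principle removes the error. Besides Sobolev's inequalities, we only quote Hirsch's immersion theorem and linear elliptic regularity. Both are stated in Appendix \ref{sec:A}.

Several ingredients have precedents. Point constraints for the Willmore energy appear in Chen and Li \cite{ChenLi} and, for linearised membrane models, in Elliott, Fritz and Hobbs \cite{EFH}. Lemma \ref{lem:poincare} is an inequality of the kind behind Duchon's error bounds for thin plate splines \cite{Duchon}. Lemma \ref{lem:cone} is a simple instance of Kondrat'ev's method for conical points \cite{Kondratiev}. Multivalued graphs have been used in perturbative constructions of branched minimal surfaces, see e.g.\ \cite{FMM}. We have not seen a dense net of branch points used to solve a boundary value problem with large data.

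\section{The reference surface}
\label{sec:2}

We first attain the boundary data without regard to the equation.

\begin{lemma}
\label{lem:reference}
There are a compact connected smooth domain $M\subset S^2$, a finite set $Q\subset S^2\setminus\partial M$ and a smooth map $f_0:S^2\to\R^3=\C\times\R$ such that:
\begin{itemize}
\item $f_0$ is an immersion outside $Q$;
\item $f_0(z)=(z^2,0)$ in a suitable coordinate around each point of $Q$;
\item $f_0|_M$ satisfies \eqref{eq:bc} and preserves the orientation of the boundary.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ be the sphere with one disc removed for each component of $\Gamma$, and let $\gamma:\partial M\to\Gamma$ be an orientation preserving diffeomorphism. On a thin two-sided collar of $\partial M$, with $t>0$ in $M$, the formula $f_0(s,t)=\gamma(s)+t\,{\bf n}(\gamma(s))$ defines an immersion with the required boundary data.

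Let $\Omega$ be a component of $S^2\setminus\partial M$, viewed as a domain in $\C$ containing $0$. Near $0$ set $f_0(z)=(z^m,0)$, with $m\in\{1,2\}$ to be chosen. Let $\Omega'$ be $\Omega$ with a thinner collar and a small disc around $0$ removed. Along $\partial\Omega'$ the differential $df_0$ takes values in the space of injective linear maps $\R^2\to\R^3$, which is homotopy equivalent to $SO(3)$. As $\Omega'$ is planar, this boundary map extends continuously to $\Omega'$ if and only if the classes of the boundary loops sum to zero in $\pi_1(SO(3))=\Z/2$. The small circle contributes $m-1$, so one choice of $m$ makes the sum vanish.

We make this choice in every component. Theorem \ref{thm:hirsch}, applied to the sphere minus the chosen centres, then extends $f_0$ by an immersion. The set $Q$ consists of the centres with $m=2$.
\end{proof}

\begin{remark}
Branch points cannot be avoided in general, even at this stage. Suppose that $\Gamma$ is connected and that an unbranched immersion of a compact connected oriented surface $\Sigma$ satisfies \eqref{eq:bc}. In a trivialisation of $T\Sigma$, its differential is null-homologous along $\partial\Sigma$. The frame formed by the tangent and the conormal turns an odd number of times relative to this trivialisation, because $\chi(\Sigma)$ is odd. So the tangent of $\Gamma$ and ${\bf n}$ define the nontrivial class in $\pi_1(SO(3))$. Giving ${\bf n}$ one more full twist destroys this property.
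\end{remark}

From now on $f_0$, $a$ and $b$ are fixed, $h>0$ is sufficiently small, and all constants $C$ are independent of $h$.

Measure distances on $S^2$ in the metric induced by $f_0/h$. Choose a maximal set of points $x_j$ whose distances from each other and from $Q\cup\partial M$ are at least $40$. Let $\sigma_j$ be a geodesic segment of length $10$ starting at $x_j$. These segments are pairwise disjoint and miss $Q\cup\partial M$.

Now take the three sheets $M\sqcup S^2\sqcup S^2$. For each $j$, cut along $\sigma_j$ all sheets that contain it, and reglue them cyclically, the left bank of each sheet to the right bank of the next. This involves three sheets if $\sigma_j\subset M$ and two otherwise. The result is a compact oriented surface $\Sigma$ with a projection $\pi:\Sigma\to S^2$ that maps $\partial\Sigma$ diffeomorphically onto $\partial M$. It is connected, since $M$ contains some $\sigma_j$. Let $P\subset\Sigma$ be the preimage of the set formed by $Q$ and the endpoints of all $\sigma_j$, and put
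\[
 f_h:=h^{-1}f_0\circ\pi .
\]
This is an immersion of $\Sigma\setminus P$, and we write $\nu_h$ for its unit normal. Although the topology of $\Sigma$ depends on $h$, its local geometry is uniform.

\begin{lemma}
\label{lem:cells}
There are a metric $g$ on $\Sigma\setminus P$ and a finite cover of $\Sigma$ by relatively open sets, called cells, such that the following holds with $\rho:=\min\{1,\dist_g(\cdot,P)\}$.
\begin{enumerate}
\item[(i)] The unit balls around the points of $P$ are disjoint cells that miss $\partial\Sigma$. We call them cones. Each has a complex coordinate $z$, $|z|<1$, and a number $m\in\{2,3\}$ such that, with $w=z^m$, we have $g=|dw|^2$ and $f_h$ is a smooth function of $w$.
\item[(ii)] The other cells are coordinate discs, or half-discs along $\partial\Sigma$, of fixed radii. They lie in $\{\rho>\frac14\}$, and the concentric ones of half the radius cover $\{\rho\ge\frac12\}$.
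\item[(iii)] In the coordinates of any cell, by which we mean $w$ on a cone, $f_h$ is within $C_kh$ of an affine isometric embedding and $g_{ij}$ is within $C_kh$ of $\delta_{ij}$, in $C^k$ for every $k$.
\item[(iv)] Each cell meets at most $C$ others. It is joined to a cell meeting $P\cup\partial\Sigma$ by a chain of at most $C$ successively intersecting cells.
\item[(v)] $\|\cH_{ha,h^2b}(f_h)\|_{L^2(\Sigma,g)}\le Ch^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first use the metric $g_h$ induced by $f_h$. The points of $P$ have distance at least $10$ from each other and from $\partial\Sigma$. If $p$ lies over an endpoint of $\sigma_j$, let $w$ be the pull-back of normal coordinates at that endpoint. If $p$ lies over $Q$, let $w$ be the $\C$-component of $f_h$. In both cases $w$ is a twofold or threefold cover of $\{|w|<3\}$ by $B_3(p)$, branched only at $p$. So $w=z^m$ for a coordinate $z$, which defines the smooth structure at $p$. Using a fixed cut-off function of $|w|$, let $g$ equal $|dw|^2$ for $|w|\le2$ and $g_h$ outside the balls $B_3(p)$. In both metrics $|w|$ is the distance to $p$. This gives (i).

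For (ii), take half-discs of radius $\frac1{10}$ in Fermi coordinates of $g_h$, centred at a maximal $\frac1{100}$-separated subset of $\partial\Sigma$. Add discs of radius $\frac1{100}$ in normal coordinates of $g_h$, centred at a maximal $\frac1{200}$-separated subset of $\{\rho\ge\frac12,\ \dist(\cdot,\partial\Sigma)\ge\frac1{50}\}$.

Near $Q$ the map $f_0$ is planar, so there $f_h$ is an affine isometry in each chart. All other charts arise by magnifying, by the factor $1/h$, a compact family of charts for the fixed immersion $f_0$. Taylor's formula gives (iii) for $f_h$ and $g_h$, and hence for $g$.

The first part of (iv) follows from the separation of the centres. Every point of $S^2$ is within distance $50$ of a point at distance at least $40$ from $Q\cup\partial M$. By maximality it is within distance $90$ of some $x_j$. Lifting a shortest path to $x_j$ until it first meets $P\cup\partial\Sigma$, we see that every point of $\Sigma$ is within distance $90$ of $P\cup\partial\Sigma$. The cover has a Lebesgue number bounded below, so (iv) follows.

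Finally, the operator in \eqref{eq:helfrich} scales as
\begin{equation}
\label{eq:scaling}
 \cH_{ha,h^2b}(f/h)=h^3\,\cH_{a,b}(f).
\end{equation}
The function $\cH_{a,b}(f_0)$ vanishes near $Q$ and is therefore bounded. The area of $(\Sigma,g)$ is at most $Ch^{-2}$. This proves (v).
\end{proof}

\section{The linear problem}
\label{sec:3}

Covariant derivatives $\nabla$ and integrals now refer to $g$, and $\|\cdot\|$ is the $L^2$-norm. We write $D$ for derivatives in the coordinates of a cell. On a cone $D=\nabla$. On the other cells $D$ and $\nabla$ define uniformly equivalent Sobolev norms. Put
\[
 [u]:=|u|+|\nabla u|+\rho^{-1/4}|\nabla^2u|+\rho^{3/4}|\nabla^3u|+\rho^{7/4}|\nabla^4u|
\]
and consider the Banach spaces
\begin{align*}
 \cX&:=\big\{u\in W^{4,2}_{loc}(\Sigma\setminus P):\ \|u\|_\cX:=\big\|[u]\big\|<\infty,\ \ u=|\nabla u|=0\text{ on }\partial\Sigma\big\},\\
 \cY&:=\big\{\phi\in L^2_{loc}(\Sigma\setminus P):\ \|\phi\|_\cY:=\|\rho^{7/4}\phi\|<\infty\big\}.
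\end{align*}
Let $L=(\nabla^2)^*\nabla^2$ be the operator associated with the form $\int\langle\nabla^2u,\nabla^2\varphi\rangle$. On a cone it is the Euclidean $\Delta^2$. On any cell its coefficients differ from those of the Euclidean $\Delta^2$ by $O(h)$, with all derivatives.

The first lemma is where the density of the branch points is used.

\begin{lemma}
\label{lem:poincare}
Every $\varphi\in C_c^\infty(\Sigma\setminus(P\cup\partial\Sigma))$ satisfies
\begin{equation}
\label{eq:poincare}
 \|\rho^{-7/4}\varphi\|+\|\nabla\varphi\|\le C\|\nabla^2\varphi\| .
\end{equation}
\end{lemma}

\begin{proof}
For a cell $U$ put $e_U=\|\nabla\varphi\|_{L^2(U)}+\|\nabla^2\varphi\|_{L^2(U)}$. Applying $W^{1,2}\subset L^{16}$ to the components of $D\varphi$, and then Morrey's inequality to $\varphi$, we get
\[
 |\varphi(x)-\varphi(y)|\le Ce_U\dist(x,y)^{7/8}\qquad\text{for }x,y\in U .
\]
This is valid on cones too, since $z\mapsto|z|^{m-1}z$ is a bi-Lipschitz map from a cone onto the Euclidean unit disc.

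On a cone it follows that $\rho^{-7/4}|\varphi|\le Ce_U\rho^{-7/8}$, and $\rho^{-7/8}$ is square integrable there. On any other cell $\rho>\frac14$ and $|\varphi|\le C\sum e_{U'}$, the sum being over the chain from Lemma \ref{lem:cells}(iv). Each cell occurs in a bounded number of chains. Squaring and summing over all cells therefore gives
\[
 \|\varphi\|\le\|\rho^{-7/4}\varphi\|\le C(\|\nabla\varphi\|+\|\nabla^2\varphi\|).
\]
Consequently
\[
 \|\nabla\varphi\|^2=-\int\varphi\,\Delta_g\varphi\le C(\|\nabla\varphi\|+\|\nabla^2\varphi\|)\|\nabla^2\varphi\| ,
\]
so $\|\nabla\varphi\|\le C\|\nabla^2\varphi\|$, and \eqref{eq:poincare} follows.
\end{proof}

Next we control solutions near a branch point.

\begin{lemma}
\label{lem:cone}
Let $v$ be of class $W^{4,2}_{loc}$ on a punctured cone, with $v=0$ for $\rho\ge\frac34$. If $\rho^{-7/4}v$, $D^2v$ and $\rho^{7/4}\Delta^2v$ belong to $L^2$, then
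\[
 \big\|[v]\big\|\le C\|\rho^{7/4}\Delta^2v\| .
\]
\end{lemma}

\begin{proof}
Extend $v$ by zero to the infinite cone $w=e^{t+i\theta}$, where $t\in\R$ and $\theta\in\R/2\pi m\Z$. The area element is $e^{2t}\,dt\,d\theta$, and
\[
 e^{4t}\Delta^2=\big((\partial_t-2)^2+\partial_\theta^2\big)\big(\partial_t^2+\partial_\theta^2\big).
\]
For $\kappa\in\frac1m\Z$ this operator multiplies $e^{st+i\kappa\theta}$ by
\[
 q(s,\kappa)=(s-\kappa)(s+\kappa)(s-2-\kappa)(s-2+\kappa).
\]
All roots $s$ lie in $\frac1m\Z$. As $m\in\{2,3\}$, the only root in $[\frac34,\frac54]$ is $s=1$. It occurs exactly for $\kappa=\pm1$, as a double root. Moreover $|q(\frac54+i\xi,\kappa)|\ge c\,(1+|\xi|+|\kappa|)^4$ for all $\xi\in\R$, with some $c>0$.

The function $F=e^{-5t/4}e^{4t}\Delta^2v$ has norm $\Lambda:=\|\rho^{7/4}\Delta^2v\|$ in $L^2(dt\,d\theta)$. Dividing its Fourier transform by $q(\frac54+i\xi,\kappa)$ produces a function $y$ on the cylinder with $\|y\|_{W^{4,2}(dt\,d\theta)}\le C\Lambda$, such that $v_1=e^{5t/4}y$ solves $\Delta^2v_1=\Delta^2v$. In terms of $w$ the bound on $y$ gives
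\begin{equation}
\label{eq:v1}
 \sum_{k=0}^4\big\||w|^{k-9/4}D^kv_1\big\|\le C\Lambda .
\end{equation}

Since $v-v_1$ is biharmonic, its $\kappa$-th Fourier coefficient in $\theta$ is a linear combination of functions $t^je^{st}$, where $s$ is a root of $q(\cdot,\kappa)$ of multiplicity greater than $j$. The assumption $\rho^{-7/4}v\in L^2$ means that $e^{-3t/4}v\in L^2(dt\,d\theta)$. Hence $e^{-3t/4}(v-v_1)$ is square integrable for $dt\,d\theta$ on $\{t<0\}$. Likewise $e^{-5t/4}(v-v_1)$ is square integrable on $\{t>0\}$, where $v=0$. So only roots $\frac34<s<\frac54$ occur, and therefore
\[
 v-v_1=\ell(w)+\tilde\ell(w)\log|w|
\]
with $\R$-linear functions $\ell,\tilde\ell$.

Both $D^2v$ and $D^2v_1$ are square integrable near the vertex. The Hessian of $\tilde\ell(w)\log|w|$ is homogeneous of degree $-1$ and is not square integrable unless $\tilde\ell=0$. Thus $v=v_1+\ell$. On $\{\frac34<|w|<1\}$ we have $\ell=-v_1$, so the coefficients of $\ell$ are bounded by $C\Lambda$. Together with \eqref{eq:v1} this proves the lemma.
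\end{proof}

\begin{lemma}
\label{lem:inverse}
There is a linear map $G:\cY\to\cX$ with $LG\phi=\phi$ on $\Sigma\setminus P$ and $\|G\phi\|_\cX\le C\|\phi\|_\cY$.
\end{lemma}

\begin{proof}
Let $V$ be the completion of $C_c^\infty(\Sigma\setminus(P\cup\partial\Sigma))$ in the norm $\|\nabla^2\varphi\|$. By Lemma \ref{lem:poincare} it is a Hilbert space of functions that satisfy \eqref{eq:poincare} and vanish to first order on $\partial\Sigma$. For $\phi\in\cY$ and $\varphi\in V$ we have
\[
 \Big|\int\phi\varphi\Big|\le\|\phi\|_\cY\|\rho^{-7/4}\varphi\|\le C\|\phi\|_\cY\|\nabla^2\varphi\| .
\]
So there is a unique $u=:G\phi\in V$ with $\int\langle\nabla^2u,\nabla^2\varphi\rangle=\int\phi\varphi$ for all $\varphi\in V$, and
\[
 \|\rho^{-7/4}u\|+\|\nabla u\|+\|\nabla^2u\|\le C\|\phi\|_\cY .
\]
By Theorem \ref{thm:elliptic}(i), $u\in W^{4,2}_{loc}(\Sigma\setminus P)$ up to the boundary and $Lu=\phi$. Summing the squares of the estimates in that theorem over the cells of Lemma \ref{lem:cells}(ii) yields
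\begin{equation}
\label{eq:outer}
 \|u\|_{W^{4,2}(\{\rho\ge1/2\})}\le C\|\phi\|_\cY .
\end{equation}
On a cone $U$ apply Lemma \ref{lem:cone} to $v=\eta u$, where $\eta$ is a fixed cut-off function of $\rho$ that equals $1$ for $\rho\le\frac12$ and $0$ for $\rho\ge\frac34$. We obtain
\[
 \big\|[u]\big\|_{L^2(U\cap\{\rho\le1/2\})}\le C\|\rho^{7/4}\phi\|_{L^2(U)}+C\|u\|_{W^{3,2}(U\cap\{\rho\ge1/2\})} .
\]
Squaring, summing over the disjoint cones and using \eqref{eq:outer} completes the proof.
\end{proof}

\section{Solving the Helfrich equation}
\label{sec:4}

The space $\cX$ was chosen so that its small elements define branched immersions.

\begin{lemma}
\label{lem:pointwise}
Every $u\in\cX$ satisfies
\begin{equation}
\label{eq:pointwise}
 |u|+|\nabla u|+\rho^{3/4}|\nabla^2u|\le C\|u\|_\cX\qquad\text{on }\Sigma\setminus P .
\end{equation}
On each cone, $u$ and $Du$ extend continuously to the vertex.
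\end{lemma}

\begin{proof}
On $\{\rho\ge\frac12\}$ this is the embedding $W^{4,2}\subset C^2$. A point $x$ with $r=\rho(x)\le\frac12$ is the centre of a Euclidean disc $B$ of radius $r/2$ in its cone. The scaled embedding $W^{2,2}\subset C^0$ on $B$ gives
\[
 |D^2u(x)|\le C\sum_{k=2}^4r^{k-3}\|D^ku\|_{L^2(B)}\le Cr^{-3/4}\|u\|_\cX .
\]
Since $r^{-3/4}$ is integrable at $0$, integration along rays and circles gives the remaining assertions.
\end{proof}

Let $\mathcal B=\{u\in\cX:\|u\|_\cX\le h\}$. By \eqref{eq:pointwise}, $f_h+u\nu_h$ is an immersion of $\Sigma\setminus P$ for $u\in\mathcal B$. We define $\cE(u)$ and $R(u)$ by
\[
 \cE(u):=\cH_{ha,h^2b}(f_h+u\nu_h)=\cE(0)+2Lu+R(u).
\]
In particular $R(0)=0$.

\begin{lemma}
\label{lem:remainder}
For $u,v\in\mathcal B$ we have $\|R(u)-R(v)\|_\cY\le Ch\|u-v\|_\cX$.
\end{lemma}

\begin{proof}
We work in the coordinates $x$ of a cell and write $*$ for contractions. The metric and the normal of $f_h+u\nu_h$ are smooth functions of $(x,u,Du)$. Its second fundamental form and Christoffel symbols are affine in $D^2u$, with coefficients of the same kind. By \eqref{eq:helfrich}, $\cE(u)$ is therefore a combination of
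\[
 1,\quad D^2u,\quad D^3u,\quad D^4u,\quad D^2u*D^2u,\quad D^2u*D^3u,\quad D^2u*D^2u*D^2u .
\]
The coefficients are universal smooth functions of $(u,Du)$, of $(ha,h^2b)$ and of the derivatives of $f_h$ of orders one to five. Applying Taylor's formula in $(u,Du)$ to the coefficient of $1$, we find
\begin{equation}
\label{eq:structure}
\begin{split}
 R(u)={}&\sum_{k=0}^4c_k*D^ku+c_5*D^2u*D^2u\\
 &+c_6*D^2u*D^3u+c_7*D^2u*D^2u*D^2u .
\end{split}
\end{equation}
By Lemma \ref{lem:cells}(iii), the $c_j=c_j(x,u,Du)$ are bounded and Lipschitz in $(u,Du)$, uniformly in $h$ and in the cell.

The operator $\sum_{k=0}^4c_k(x,0,0)*D^k$ is the difference between the linearisation of $\cE$ at $0$ and $2L$. For graphs over a plane and $a=b=0$, the linearisation is the Euclidean $2\Delta^2$. So by Lemma \ref{lem:cells}(iii) the coefficients of both operators are within $Ch$ of those of $2\Delta^2$. Hence $|c_k(x,0,0)|\le Ch$ for $k\le4$. With \eqref{eq:pointwise} we get
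\begin{align*}
 |c_k(x,u,Du)|&\le Ch&&\text{for }k\le4,\\
 |c_j(x,u,Du)-c_j(x,v,Dv)|&\le C\|u-v\|_\cX&&\text{for all }j.
\end{align*}
For $u_1,u_2,u_3\in\cX$, the definition of $[\,\cdot\,]$ and \eqref{eq:pointwise} also give
\begin{align*}
 \rho^{7/4}|D^ku_1|&\le C[u_1]&&\text{for }k\le4,\\
 \rho^{7/4}|D^2u_1||D^ku_2|&\le C\|u_1\|_\cX[u_2]&&\text{for }k=2,3,\\
 \rho^{7/4}|D^2u_1||D^2u_2||D^2u_3|&\le C\|u_1\|_\cX\|u_2\|_\cX[u_3].
\end{align*}
Replacing $u$ by $v$ in \eqref{eq:structure} one factor at a time, we conclude that
\[
 \rho^{7/4}|R(u)-R(v)|\le Ch\,[u-v]+C\|u-v\|_\cX\big([u]+[v]\big)
\]
almost everywhere on $\Sigma$. Taking $L^2$-norms proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Existence.} Define $\Phi(u)=-\frac12G\big(\cE(0)+R(u)\big)$ for $u\in\mathcal B$. Lemma \ref{lem:cells}(v) gives $\|\cE(0)\|_\cY\le Ch^2$. By Lemmas \ref{lem:inverse} and \ref{lem:remainder},
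\[
 \|\Phi(u)\|_\cX\le Ch^2,\qquad\|\Phi(u)-\Phi(v)\|_\cX\le Ch\|u-v\|_\cX .
\]
We now fix $h$ so small that $\Phi$ is a contraction of $\mathcal B$. Its fixed point $u$ satisfies $2Lu=-\cE(0)-R(u)$, that is, $\cE(u)=0$. By \eqref{eq:scaling} the immersion
\[
 f:=h(f_h+u\nu_h)=f_0\circ\pi+hu\nu_h
\]
solves \eqref{eq:helfrich} almost everywhere on $\Sigma\setminus P$.

\textbf{Regularity.} Near any point of $\Sigma\setminus P$, boundary points included, the equation reads
\[
 A(x,u,Du)*D^4u=A_1(x,u,Du,D^2u)*D^3u+A_0(x,u,Du,D^2u)
\]
with smooth $A,A_1,A_0$. The left side is elliptic, its coefficients being within $Ch$ of those of $2\Delta^2$. Suppose $u\in W^{k,2}_{loc}$ for some $k\ge4$. Then $u\in C^{k-2}$, so the coefficients on the left are in $C^{k-3}$. The factors $A_0,A_1$ are in $W^{k-2,2}_{loc}$, so the right side is in $W^{k-3,2}_{loc}$. Theorem \ref{thm:elliptic}(ii) yields $u\in W^{k+1,2}_{loc}$. By induction $u$ is smooth on $\Sigma\setminus P$ up to the boundary. Since $|\nabla u|$ is bounded and $\nabla^2u\in L^2$, the area of $f$ is finite and its second fundamental form is in $L^2$. This proves (i).

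\textbf{Boundary conditions.} On $\partial\Sigma$ we have $u=|\nabla u|=0$, so $f$ agrees with $f_0\circ\pi$ to first order there. Hence (ii) follows from Lemma \ref{lem:reference}.

\textbf{Branch points.} On a cone, $f_h$ and $\nu_h$ are smooth functions of $w=z^m$. By Lemma \ref{lem:pointwise}, $f$ is continuous at the vertex and its derivative $Df$ with respect to $w$ has a limit $T$ there. By Lemma \ref{lem:cells}(iii) and \eqref{eq:pointwise}, $T/h$ is within $Ch$ of a linear isometric embedding, so $T$ is injective. Since $df=Df\circ d(z^m)$, this is (iii).
\end{proof}

\appendix
\section{Auxiliary results}
\label{sec:A}

The first result is the relative form of Hirsch's theorem for surfaces in $\R^3$.

\begin{theorem}[see \cite{Hirsch}, \cite{EM}]
\label{thm:hirsch}
Let $S$ be a smooth surface without boundary and $Z\subset S$ a closed subset. Let $F:TS\to\R^3$ be continuous, and linear and injective on each fibre. Suppose that $F=df$ near $Z$ for a smooth immersion $f$ defined near $Z$. Then there is a smooth immersion $S\to\R^3$ that agrees with $f$ near $Z$.
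\end{theorem}

The second is the local $L^2$-regularity theory for linear Dirichlet problems.

\begin{theorem}[see \cite{Agmon}, \cite{ADN}]
\label{thm:elliptic}
Let $U\subset\R^2$ be a disc or half-disc, and let $U'$ be a concentric one of smaller radius. Let $\mathcal L=\sum_{|\beta|\le4}c_\beta D^\beta$ have real coefficients with $\sum_{|\beta|=4}c_\beta\xi^\beta\ge c|\xi|^4$ for some $c>0$. Let $u\in W^{2,2}(U)$. If $U$ is a half-disc, assume that $u$ and $Du$ have zero trace on its diameter.
\begin{enumerate}
\item[(i)] If $c_\beta\in C^\infty(\overline U)$ and $\mathcal Lu\in L^2(U)$ in the sense of distributions, then $u\in W^{4,2}(U')$ and
\[
 \|u\|_{W^{4,2}(U')}\le C\big(\|\mathcal Lu\|_{L^2(U)}+\|u\|_{W^{2,2}(U)}\big).
\]
The constant depends only on the radii, on $c$ and on bounds for finitely many derivatives of the $c_\beta$.
\item[(ii)] If $j\ge1$, $c_\beta\in C^j(\overline U)$, $u\in W^{4,2}(U)$ and $\mathcal Lu\in W^{j,2}(U)$, then $u\in W^{4+j,2}(U')$.
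\end{enumerate}
\end{theorem}

\end{document}
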